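\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\def\C{\mathbb C} \def\R{\mathbb R} \def\Z{\mathbb Z} \def\bP{\mathbb P}
\def\RP{\R\bP} \def\CP{\C\bP}
\def\cA{\mathcal A} \def\cD{\mathcal D} \def\cF{\mathcal F}
\def\cJ{\mathcal J} \def\cL{\mathcal L} \def\cO{\mathcal O}
\def\cT{\mathcal T} \def\cZ{\mathcal Z}
\def\Gq{\mathfrak q} \def\del{\partial} \def\vp{\varphi}
\def\Imag{\operatorname{Im}} \def\Real{\operatorname{Re}}
\newcommand{\Remark}{\par\smallskip\noindent{\it Remark :} }

\title[Singular self-dual Zollfrei metrics over Zoll surfaces]
{Singular self-dual Zollfrei Metrics over Zoll Surfaces and Nakata's Conjectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

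\begin{document}
\begin{abstract}
We extend Nakata's twistor correspondence for singular self-dual Zollfrei metrics from axisymmetric Petean metrics to the Riemannian extensions of an arbitrary Zoll projective structure on $S^2$. The twistor spaces are the copies of $\RP^3$ in $\CP^3$ that are ruled by circles through one singular point and lie over the twistor surface of the Zoll structure. No symmetry or smallness is assumed. We then disprove both of Nakata's general conjectures, using explicit $SO(3)$-invariant conformal structures on $S^2\times S^2$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

An indefinite metric is called {\it Zollfrei} if its null geodesics are closed. C.~LeBrun and L.~J.~Mason (\cite{LM07}) showed that the self-dual conformal structures of signature $(2,2)$ near the standard one on $S^2\times S^2$ are Zollfrei. These structures correspond, through families of holomorphic disks, to the totally real embeddings $\RP^3\to\CP^3$ near the standard one. An earlier construction of theirs (\cite{LM02}) attaches a totally real surface $N\subset\CP^2$ to every Zoll projective structure on $S^2$.

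F.~Nakata (\cite{N1}) proposed a version in which the metric is singular along one $\beta$-surface and the embedding is singular at one point. He conjectured that every other $\beta$-surface closes up after adding finitely many points, and that the singular metrics correspond bijectively to suitable singular embeddings. His main theorem (Theorem 5.1 of \cite{N1}) treats one family, which depends on one function of one variable. Its metrics are patched from two of J.~Petean's metrics (\cite{Pe}), assumed axisymmetric and rapidly decreasing. Its twistor spaces are fibered over the standard $\RP^2\subset\CP^2$.

Nakata later obtained correspondences for two non-singular classes on $S^2\times S^2$: circle-invariant metrics (\cite{N3}), and nearly standard metrics with an $\alpha$-surface foliation (\cite{N2}). In the second class the induced Zoll structure is always the standard one, and he asked for a formulation in which others occur. The two-dimensional theory was extended far from the round sphere in \cite{LM10} and \cite{Ro}. As far as we know, the conjectures of \cite{N1} have remained open.

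Our main theorem (Theorem \ref{main}) establishes the singular correspondence over every Zoll projective structure on $S^2$. On one side are all the Riemannian extensions that are singular Zollfrei. On the other are all the smooth bundles of real affine lines in $\cO(1)|_N$. Together with $N$, these data depend on four functions of two variables. The metrics are foliated by $\alpha$-surfaces off the singular surface, so every Zoll structure on $S^2$ occurs in the singular form of the reduction sought in \cite{N2}.

These conformal structures are Lipschitz across the singular surface. Our second result (Theorem \ref{counter}) is that both conjectures are false, and that a logarithmic loss of regularity suffices to break them. In one example the closure of a $\beta$-surface is a disk whose boundary lies in the singular surface. In another, every $\beta$-surface closes up to a sphere, but there is no twistor correspondence with $\CP^3$. We do not decide whether the conjectures hold for all Lipschitz structures, or whether every embedding allowed by Nakata comes from a metric.

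Riemannian extensions are due to Patterson and Walker (\cite{PW}). Their self-duality, and the local theory of self-dual metrics over a projective surface, are known (see \cite{DW}, \cite{Ca}, \cite{N2}). Our compactification is suggested by the Fefferman metric of a second order equation (\cite{NS}), which treats points and paths symmetrically. Viewing transport equations as $\bar\del$-equations on a twistor space follows Bohr and Paternain (\cite{BP}).

Sections \ref{zoll} and \ref{defs} collect the background and the definitions. Section \ref{metrics} determines which Riemannian extensions are singular Zollfrei. The main theorem is stated in Section \ref{spaces} and proved in Sections \ref{disks} and \ref{corr}. Section \ref{examples} contains the counterexamples. The appendix recovers Nakata's Radon transform formula without axisymmetry.

\section{Zoll surfaces}\label{zoll}

{\it The double fibration :}
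Let $B$ be an oriented two-sphere. Fix a smooth Zoll projective structure $[\nabla]$ on $B$, that is, a projective class of torsion-free connections whose geodesics are embedded circles. Let $\cD\subset\bP(T_\C B)$ be the disk bundle with fibers
$$\cD_x=\{[v+\zeta n]:\Imag\zeta\ge0\}\cup\{[n]\},$$
where $(v,n)$ is any positive basis of $T_xB$. Its boundary is $\bP(TB)$.

\begin{Thm}[\cite{LM02}; see also Section 3 of \cite{Ro}]\label{LM}
There are a smooth totally real surface $N\subset\CP^2$ diffeomorphic to $\RP^2$ and a smooth map $\Gq:\cD\to\CP^2$ with the following properties. It embeds each $\cD_x$ holomorphically, it maps $\cD-\del\cD$ diffeomorphically onto $\CP^2-N$, and it restricts to a circle bundle $\bP(TB)\to N$ whose fibers are the lifted geodesics.
\end{Thm}

Every surface $C^1$-close to the standard $\RP^2$, and more generally every docile surface, occurs as $N$ (\cite{LM10}). Put $Y=(TB-0)/\R_+\cong\RP^3$. The oriented geodesics form the double cover $C\cong S^2$ of $N$, and we have a circle bundle $\nu:Y\to C$.

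\smallskip
{\it Homogeneous functions :}
Let $\cT=\{v\in T_\C B-0:[v]\in\cD\}$. We write $\cA_k$ for the space of smooth functions on $\cT$ that are holomorphic on the interior of each fiber and complex homogeneous of degree $k$. Such a function is determined by its restriction to $TB-0$. The geodesic spray of $\nabla\in[\nabla]$,
$$X=v^i\frac{\del}{\del x^i}-\Gamma^k_{ij}v^iv^j\frac{\del}{\del v^k},$$
maps $\cA_k$ to $\cA_{k+1}$. The sprays of the connections in $[\nabla]$ are exactly the fields $X-\Upsilon(v)E$, where $\Upsilon$ is a real 1-form on $B$ and $E=v^k\del/\del v^k$.

\begin{Lem}\label{fourier}
{\rm(i)} If $U\in\cA_k$, $k\ge0$, is real on $TB-0$, then $U$ is a real polynomial of degree $k$ in $v$.

{\rm(ii)} Let $k\in\{0,1\}$. Every smooth real function $h$ on $TB-0$ with $h(tv)=t^kh(v)$ for $t\in\R-\{0\}$ is the imaginary part of an element of $\cA_k$.
\end{Lem}
\begin{proof}
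Fix a metric on $B$ and restrict to $v=(\cos\sigma,\sin\sigma)$ in a positive orthonormal frame. Then $\cA_k$ consists of the smooth functions involving only the modes $e^{in\sigma}$ with $n=-k,-k+2,\dots$. Reality leaves only $|n|\le k$, which gives (i). For (ii), expand $h=\sum h_ne^{in\sigma}$ and take $ih_0+2i\sum_{n>0}h_ne^{in\sigma}$. This is independent of the frame.
\end{proof}

A {\it lift} of $\Gq$ is a nowhere zero triple $Z\in(\cA_1)^3$ with $[Z(v)]=\Gq([v])$. Two lifts differ by a nowhere zero factor in $\cA_0$.

\begin{Lem}\label{lift}
A lift of $\Gq$ exists. The Jacobian of $\Gq$ vanishes exactly to first order along $\del\cD$.
\end{Lem}
\begin{proof}
For $z\in\cD_x$, the differential of $\Gq$ maps $T_xB$ to the normal line of $\Gq(\cD_x)$ at $\Gq(z)$. The complex linear extension of this map is surjective and holomorphic in $z$. Its kernel is the line $z$ when $z$ is real, hence for all $z$. So the normal line is $T_{\C,x}B/z$. For $z=[v+\zeta n]$, the real determinant of $T_xB\to T_{\C,x}B/z$ is a nonzero multiple of $\Imag\zeta$. This gives the second claim.

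Let $\tau$ be the tautological line bundle on $\cD$. An area form on $B$ now gives
$$\Gq^*\cO(3)=\Gq^*\wedge^2T\CP^2\cong\operatorname{Hom}(\tau,T_\C B/\tau)\otimes(T_\C B/\tau)\cong\tau^{-3},$$
smoothly and holomorphically along the fibers. Since $\cD$ is simply connected, we can take a cube root $\tau\cong\Gq^*\cO(-1)$. This is a lift.
\end{proof}

\section{The singularity and the conjectures}\label{defs}

A neutral metric on an oriented four-manifold has two families of null planes, the $\alpha$-planes and the $\beta$-planes. It is self-dual if and only if every $\beta$-plane is tangent to a totally null surface. The maximal such surfaces are the {\it $\beta$-surfaces}. They are totally geodesic, and each null geodesic lies in one of them (Section 3 of \cite{LM07}). Conformal factors may have either sign.

\begin{Def}[Definitions 3.2 and 3.3 of \cite{N1}]\label{sing}
Let $C$ be a closed surface in a four-manifold $M$. A self-dual neutral metric $g$ on $M-C$ is {\it singular self-dual Zollfrei} on $M$ if the following hold.
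\begin{enumerate}
\item Near each point of $C$ there are coordinates $(u^1,u^2,\xi_1,\xi_2)$ with $C=\{\xi=0\}$ in which a conformal multiple of $g$ equals
$$2\,d\xi_i\,du^i+\rho(u,\phi)\,r^2d\phi^2+\varepsilon,\qquad \xi_1+i\xi_2=re^{i\phi},$$
where $\varepsilon\to0$ as $r\to0$.
\item Each null geodesic is closed or converges at both ends to points of $C$.
\end{enumerate}
\end{Def}

In \cite{N1} the term $\varepsilon$ is denoted by $o(r)$, and is required only to tend to zero. We shall always have $\rho=0$.

A {\it singular twistor space} is a pair $(\CP^3,\hat P)$, where $\hat P=P\cup\{y_0\}$ is homeomorphic to $\RP^3$ and $P$ is a smooth totally real submanifold.

\begin{Def}\label{tc}
A {\it twistor correspondence} between $(M,C,g)$ and $(\CP^3,\hat P)$ is a pair of maps $M\overset{\wp}\longleftarrow\hat\cZ\overset{\Psi}\longrightarrow\CP^3$ such that
\begin{enumerate}
\item $\wp$ is a bundle of closed complex disks, and $\Psi$ is continuous and onto;
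\item $\Psi$ is holomorphic inside each fiber and maps $\del\hat\cZ$ to $\hat P$;
\item $\Psi$ maps $\hat\cZ-\del\hat\cZ$ bijectively to $\CP^3-\hat P$;
\item $\wp(\Psi^{-1}(y_0))=C$, and $y\mapsto\wp(\Psi^{-1}(y))$ is a bijection from $P$ to the set of closures of $\beta$-surfaces.
\end{enumerate}
Over $M-C$ we require a smooth double fibration: $\wp$ and $\Psi$ are smooth, and $\Psi$ embeds each fiber, is a local diffeomorphism in the interior, and is a submersion from the boundary to $P$.
\end{Def}

Conditions (1)--(4) are the properties in Theorem 5.1 of \cite{N1}. The last sentence makes explicit the regularity that the correspondences of \cite{LM07} and \cite{N1} have away from $C$. Conjectures 3.4 and 3.5 of \cite{N1} can be stated as follows.

\smallskip\noindent
{\bf Conjecture I.} {\it For every $\beta$-surface $S$ of a singular self-dual Zollfrei metric, $\overline S-S$ is a finite subset of $C$ and $\overline S$ is a topological manifold.}

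\smallskip\noindent
{\bf Conjecture II.} {\it Up to equivalence, twistor correspondence is a bijection between the singular self-dual Zollfrei structures on $S^2\times S^2$ with $C\cong S^2$ and the singular twistor spaces satisfying $(\sharp)$.}

\smallskip
Here $(\sharp)$ asks for a unique family of holomorphic disks that generate $H_2(\CP^3,\hat P)$ and foliate $\CP^3-\hat P$, and that is smooth where the disks avoid $y_0$. We shall not use this condition.

\smallskip
{\it Null geodesics :}
Let $g$ be self-dual, and let $\cF$ be a double cover of its circle bundle of $\beta$-planes. It is foliated by the lifts of the $\beta$-surfaces. Suppose that $\Pi:\cF\to S^2\times\R$ is a submersion that is constant on the leaves. Let $V$ be a nowhere zero vector field tangent to the circle fibers. On a leaf $S$, the vector $d\Pi(V)=(\delta,\epsilon)$ lies in a fixed space $\R^2\times\R$. The proof of projective flatness in Section 3 of \cite{LM07} shows that $[\delta:\epsilon]:S\to\RP^2$ maps null geodesics into lines. We use this in the following form.

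\begin{Lem}\label{dev}
Suppose that $(e^{i\phi},t)=(\delta,\epsilon)/|\delta|$ is a diffeomorphism from $S$ to $S^1\times I$, where $I$ is an open interval. Then the null geodesics in $S$ are the curves $\phi=\text{\rm const}$ and the components of the curves $t=a\cos\phi+b\sin\phi$. In particular, at each end of a non-closed null geodesic, $\phi$ converges and $t$ tends to an end of $I$.
\end{Lem}

\section{Construction of singular metrics}\label{metrics}

Let $\nabla\in[\nabla]$, and let $\Phi$ be a smooth symmetric 2-tensor on $B$. The associated {\it Riemannian extension} is the neutral metric
\begin{equation}\label{ext}
g=2\langle Dp,dx\rangle+\Phi
 =2\,dx^i(dp_i-\Gamma^k_{ij}p_k\,dx^j)+\Phi_{ij}\,dx^idx^j
\end{equation}
on $T^*B$, where $D$ denotes covariant differentiation. Petean's metrics are the local case $\Gamma=0$, $\Phi=f\,(dx_1^2+dx_2^2)$.

Let $a$ be a nowhere zero real function and $b$ a 1-form on $B$. The map $p\mapsto ap+b$ pulls back the extension with data
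\begin{equation}\label{gauge}
\tilde X=X-a^{-1}da(v)E,\qquad \tilde\Phi(v,v)=a\,\Phi(v,v)-2\tilde X(b(v))
\end{equation}
to $ag$. We call two extensions related in this way {\it equivalent}. Note that $\tilde X(aU)=aXU$ for $U\in\cA_1$.

The fibers of $T^*B$ are totally null, and we choose the orientation that makes them $\alpha$-surfaces. Their affine lines are null geodesics, which we call {\it vertical}. For a geodesic $\gamma(t)$ of $\nabla$, consider the surface
\begin{equation}\label{beta}
\{p\in T^*_{\gamma(t)}B: p(\dot\gamma(t))=q(t)\},\qquad \dot q=-\tfrac12\Phi(\dot\gamma,\dot\gamma).
\end{equation}
On it $g=(2\dot q+\Phi(\dot\gamma,\dot\gamma))dt^2=0$. A $\beta$-plane is determined by the line to which it projects in $TB$, so every $\beta$-plane is tangent to such a surface. Thus $g$ is self-dual, and (\ref{beta}) gives its $\beta$-surfaces.

We compactify $T^*B$ as follows. Add to each fiber its circle of rays. Identify $v\in Y$ with the ray of covectors that vanish on $v$ and are positive on $n$ for positive bases $(v,n)$. The added boundary is then $Y$, and we collapse it by $\nu$. This gives a topological manifold
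$$M=T^*B\cup C,$$
which depends only on $[\nabla]$. We say that $g$ is singular self-dual Zollfrei on $M$ if this holds for some smooth structure extending that of $T^*B$. The criterion will be the following.
\begin{enumerate}
\item[(Z)] After one circuit of any geodesic $\gamma$ of $\nabla$, the velocity $\dot\gamma$ returns to its initial value, and $\oint\Phi(\dot\gamma,\dot\gamma)\,dt=0$.
\end{enumerate}

Condition (Z) holds if and only if there are smooth real functions $F>0$ and $\vp$ on $TB-0$ with
\begin{equation}\label{Fphi}
F(tv)=|t|F(v),\quad \vp(tv)=t\vp(v),\quad XF=0,\quad X\vp=\tfrac12\Phi(v,v).
\end{equation}
Indeed, such functions clearly force (Z). Conversely, under (Z), initial values on a local section of $\nu$ extend to positively homogeneous solutions. We patch these by a partition of unity on $C$, and then take the even part of $F$ and the odd part of $\vp$.

\begin{Prop}\label{nec}
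If $g$ is singular self-dual Zollfrei on $M$, then {\rm(Z)} holds.
\end{Prop}
\begin{proof}
Up to boundary terms, the energy of a curve is $\int(-2p(D\dot x)+\Phi(\dot x,\dot x))\,dt$. So a non-vertical geodesic projects to a geodesic $\gamma$ of $\nabla$ and satisfies $\cJ^*p=\psi$. Here $\cJ$ is the Jacobi operator, and $\psi$ depends only on $\gamma$ and $\Phi$. This equation is linear in $p$, so the geodesic continues over infinitely many circuits of $\gamma$.

All geodesics through $\gamma(0)$ return to that point. Hence, for a Jacobi field $J$ with $J(0)=0$ and $DJ(0)$ transverse to $\gamma$, the normal component has a first positive zero $l$. Adding a multiple of $t\dot\gamma$, we arrange $J(l)=0$. The vectors $DJ(0)$ and $DJ(l)$ point to opposite sides of $\gamma$, and Green's formula gives
$$p(DJ(0))-p(DJ(l))=\int_0^l\psi(J)\,dt .$$
After an affine change of parameter, this same identity holds on every circuit. If the geodesic converged to a point of $C$, that point would be $\gamma$ with one of its orientations. Then $p(DJ(0))$ and $p(DJ(l))$ would tend to infinity with opposite signs, which is impossible. So every non-vertical null geodesic is closed.

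Suppose that one circuit multiplies $\dot\gamma$ by $k>0$. By (\ref{beta}), along a null geodesic it changes $q=p(\dot\gamma(0))$ to $k^{-1}(q-\frac12\oint\Phi(\dot\gamma,\dot\gamma)\,dt)$. Every $q\in\R$ is a periodic point of this increasing map, so the map is the identity.
\end{proof}

\begin{Prop}\label{suff}
Assume {\rm(Z)}. Then $M$ has a smooth structure, diffeomorphic to $S^2\times S^2$, in which $[g]$ is Lipschitz and satisfies Definition \ref{sing} {\rm(1)} with $\rho=0$.
\end{Prop}
\begin{proof}
Take $F$ and $\vp$ as in (\ref{Fphi}), and identify $Y$ with $\{F=1\}$, to which $X$ is tangent. For $v\in Y$, choose smoothly a vector $n_v$ tangent to the curve $Y_x$ so that $(v,n_v)$ is a positive basis. Let $(\eta_v,\theta_v)$ be the dual basis. Define 1-forms on $Y$ by
$$\eta=\eta_v(dx),\quad \theta=\theta_v(dx),\quad
\omega=\theta_v(Dv)=-(D\theta_v)(v),\quad \kappa=(D\theta_v)(n_v).$$
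Then $\eta(X)=1$, and $\theta,\omega$ span the annihilator of $X$. We have $d\theta=\eta\wedge\omega+\kappa\wedge\theta$, and $d\omega=D\theta_v\wedge Dv$ modulo $\eta\wedge\theta$. Therefore
$$\cL_X\theta=\omega+\kappa(X)\theta,\qquad \cL_X\omega\equiv\kappa(X)\omega \pmod\theta .$$
Rescale $n_v$ so that $\theta\wedge\omega$ is the pullback of an area form on $C$. Then $\cL_X(\theta\wedge\omega)=0$, so
\begin{equation}\label{kappa}
\kappa(X)=0,\qquad \cL_X\theta=\omega .
\end{equation}

Define $\xi_v\in T^*_{\nu(v)}C$ by $\nu^*\xi_v=\theta$ at $v$. By (\ref{kappa}), the map $v\mapsto\R_+\xi_v$ from $Y$ to $(T^*C-0)/\R_+$ is a local diffeomorphism. Both spaces are compact and connected with fundamental group $\Z_2$, so it is a diffeomorphism. The formulas
\begin{equation}\label{collar}
p=r^{-1}\theta_v-\vp(v)\eta_v,\qquad \xi=r\,\xi_v\qquad(v\in Y,\ 0<r<r_0)
\end{equation}
identify a collar of infinity in $T^*B$ with a punctured neighborhood of the zero section of $T^*C$. This defines the smooth structure on $M$.

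Thus $M$ is the union of two cotangent disk bundles of $S^2$. The gluing map of their boundaries preserves the canonical contact structures, hence the orientations. Every orientation preserving diffeomorphism of $\RP^3$ is isotopic to the identity (\cite{Bo}). So $M$ is the double of the disk bundle. This double is the sphere bundle of the trivial bundle $T^*S^2\oplus\R$, namely $S^2\times S^2$.

Substituting (\ref{collar}) in (\ref{ext}) gives
$$-r^2g=2\,dr\,\theta+2r\,\eta\,\omega-2r\,\kappa\,\theta-r^2G,\qquad
G=\Phi-2\langle D(\vp\eta_v),dx\rangle .$$
Here $G$ is a smooth tensor on $Y$ with $G(X,X)=\Phi(v,v)-2X\vp=0$. Take coordinates $u^i$ on $C$, and write $\theta=a_i\,du^i$, so that $\xi_i=ra_i$. Since $(Xa_i)du^i=\omega$, we have $d\xi_i\,du^i=dr\,\theta+r\eta\,\omega$ modulo $r$ times a quadratic form in $du$. With (\ref{kappa}) this yields
$$-r^2g=2\,d\xi_i\,du^i+rA_{ij}\,du^idu^j+r^2A_i\,d\phi\,du^i,$$
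where $A_{ij}$ and $A_i$ are smooth in $(u,r,\phi)$ up to $r=0$. As $r^2d\phi=\xi_1d\xi_2-\xi_2d\xi_1$, the last two terms are Lipschitz and vanish on $C$.
\end{proof}

\begin{Thm}\label{metricthm}
A Riemannian extension over $[\nabla]$ is singular self-dual Zollfrei on $M$ if and only if it satisfies {\rm(Z)}. In that case the closure of each $\beta$-surface is a sphere meeting $C$ in two points.
\end{Thm}
\begin{proof}
By Propositions \ref{nec} and \ref{suff}, it remains to describe the $\beta$-surfaces and null geodesics under (Z). On $\cF=T^*B\times_BY$ put
$$\Pi(p,v)=(\nu(v),\,p(v)+\vp(v)).$$
By (\ref{beta}), its level sets are the leaves. Each leaf is a cylinder with coordinates $v\in\nu^{-1}(u)$ and $p(n_v)\in\R$. As $p(n_v)\to\pm\infty$, the point $p$ tends to $\nu(\pm v)$, uniformly in $v$. This describes the closure, and shows that vertical null geodesics end on $C$.

Let $V$ move $v$ in the direction $n_v$. Then $d\Pi(V)=(d\nu(V),\,p(n_v)+V\vp)$. The vector $d\nu(V)$ is nonzero and is annihilated by $\xi_v$. So its direction, like that of $\xi_v$, parametrizes the circle $\nu^{-1}(u)$. Lemma \ref{dev} applies with $I=\R$ and shows that the non-vertical null geodesics are closed.
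\end{proof}

\section{Construction of singular twistor spaces}\label{spaces}

Put $y_0=[0:0:0:1]$, and identify $\CP^3-\{y_0\}$ with the line bundle $\cO(1)\to\CP^2$ by $[z:w]\mapsto[z]$. Let $P\subset\cO(1)|_N$ be any smooth bundle of real affine lines, and put $\hat P=P\cup\{y_0\}$. We call $(\CP^3,\hat P)$ a {\it ruled twistor space} over $N$. Two of them are {\it equivalent} if they differ by a transformation
\begin{equation}\label{proj}
[z:w]\longmapsto[z:\mu w+l(z)],\qquad \mu\in\C-\{0\},\quad l\in(\C^3)^*.
\end{equation}

Such bundles exist. Indeed, $H^2(N;\Z)=\Z_2$, so as smooth line bundles
$$\cO(1)|_N\cong\cO(3)|_N\cong\wedge^2TN\otimes\C .$$
This bundle is nontrivial, so every $P$ is diffeomorphic to the nontrivial real line bundle over $\RP^2$. Its one-point compactification $\hat P$ is therefore $\RP^3$. Moreover $P$ is totally real, because $N$ and the fibers are. Hence $(\CP^3,\hat P)$ is a singular twistor space.

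\begin{Thm}\label{main}
Let $[\nabla]$ be any smooth Zoll projective structure on $S^2$, with twistor surface $N$. The following two sets are in natural bijection:
\begin{itemize}
\item equivalence classes of Riemannian extensions over $[\nabla]$ that are singular self-dual Zollfrei on $M\cong S^2\times S^2$;
\item equivalence classes of ruled twistor spaces $(\CP^3,\hat P)$ over $N$.
\end{itemize}
The data $(\nabla,\Phi)$ and $P$ correspond when there are a lift $Z$ of $\Gq$ and a function $W\in\cA_1$ such that
\begin{gather}
XZ=0,\qquad XW=\tfrac12\Phi(v,v),\label{E1}\\
P_{\Gq([v])}=\{[Z(v):\lambda+W(v)]:\lambda\in\R\}\qquad(v\in TB-0).\label{E2}
\end{gather}
They are then related by a twistor correspondence, given over $T^*B$ by
\begin{equation}\label{Psi}
\Psi(p,[v])=[Z(v):p(v)+W(v)],\qquad [v]\in\cD .
\end{equation}
\end{Thm}

\Remark The surface $N$ determines $[\nabla]$ by Rochon's theorem (\cite{Ro}). So the Zoll structure is also recovered from $(\CP^3,\hat P,y_0)$.

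\section{Holomorphic disks}\label{disks}

\begin{Prop}\label{diskprop}
If {\rm(\ref{E1})} and {\rm(\ref{E2})} hold, then $g$ satisfies {\rm(Z)}, and {\rm(\ref{Psi})} extends to a twistor correspondence between $(M,C,g)$ and $(\CP^3,\hat P)$.
\end{Prop}
\begin{proof}
On $TB-0$ put $F=|Z|$ and $W=\vp+ih$. Then (\ref{Fphi}) holds, which gives (Z), and $Xh=0$. We use these $F$ and $\vp$ in Section \ref{metrics}. Both $Z$ and $h$ descend from $Y$ to $C$.

For $p\in T_x^*B$, let $D_p$ be the image of $\cD_x$ under (\ref{Psi}). For $u=\nu(v)\in C$, let
$$D_u=\{[Z(v):\zeta+ih(v)]:\Imag\zeta\ge0\}\cup\{y_0\}.$$
These are embedded holomorphic disks with boundary in $\hat P$. Define
$$\hat\cZ=\{(m,y)\in M\times\CP^3:y\in D_m\},$$
and let $\wp$ and $\Psi$ be the projections. Over $T^*B$ this space is $T^*B\times_B\cD$.

We check local triviality near $C$. Write $p$ as in (\ref{collar}). Parametrize $\cD_x$ by $v'=\zeta_0v+r\zeta_1n_v$, where $\zeta_1/\zeta_0$ lies in the closed upper half plane or is $\infty$. Then $D_p$ is parametrized by
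$$[\,Z(v'):\zeta_1-\zeta_0\vp(v)+W(v')\,].$$
Setting $Z(0)=0$ and $W(0)=0$, the vector in brackets is continuous and nonzero up to $r=0$. At $r=0$ it equals $(\zeta_0Z(v),\,\zeta_1+i\zeta_0h(v))$. This depends only on $\nu(v)$ and parametrizes $D_{\nu(v)}$. So we have a trivialization of $\wp$ near $C$, holomorphic on the fibers.

If $[v]\in\cD_x$ is not real, then $p\mapsto p(v)$ is a real linear isomorphism $T^*_xB\to\C$. By Theorem \ref{LM}, the interiors of the disks $D_p$ therefore foliate $\cO(1)|_{\CP^2-N}$ smoothly. For real $v$, the interiors of $D_{\nu(v)}$ and $D_{\nu(-v)}$ are the two half planes bounded by $P_{\Gq([v])}$. The boundary map $T^*B\times_B\bP(TB)\to P$ is a surjective submersion. This proves (1), (2), (3) and the required smoothness.

Finally, $y_0\in D_m$ exactly when $m\in C$. The point $[Z(v):\lambda+ih(v)]\in P$ lies on $D_m$ exactly when $m=\nu(\pm v)$ or $m$ lies on the $\beta$-surface $\Pi=(\nu(v),\lambda)$. By the proof of Theorem \ref{metricthm}, this gives (4).
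\end{proof}

\Remark By reflection, the disks $D_p$ are all the holomorphic lifts of the disks $\Gq(\cD_x)$ with boundary in $P$. We do not claim uniqueness among arbitrary families of disks, as in $(\sharp)$.

\section{Twistor correspondence}\label{corr}

\begin{Lem}\label{Ptog}
For every ruled twistor space over $N$ there is a pair $(Z,W)$ satisfying {\rm(\ref{E2})}. All such pairs are given by $(aZ,\,aW-b(v))$, with $a$ and $b$ as in {\rm(\ref{gauge})}. Each of them satisfies {\rm(\ref{E1})} for a unique $(\nabla,\Phi)$ with $\nabla\in[\nabla]$.
\end{Lem}
\begin{proof}
Take any lift $Z$. In the fiber coordinate $w\mapsto[Z(v):w]$, the line $P_{\Gq([v])}$ has direction $e^{i\vartheta}$ for a map $\vartheta:\bP(TB)\to\R/\pi\Z$. Since $\pi_1(\bP(TB))$ is finite, $\vartheta$ lifts to a real function. Choose $U\in\cA_0$ with $\Imag U=\vartheta$, and replace $Z$ by $e^{-U}Z$. The line is now $\{\Imag w=h(v)\}$, where $h$ is smooth and $h(tv)=th(v)$. Lemma \ref{fourier} (ii) gives $W\in\cA_1$ with $\Imag W=h$, so (\ref{E2}) holds.

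A second pair $(aZ,\tilde W)$, with $a\in\cA_0$ nowhere zero, satisfies (\ref{E2}) if and only if $a$ and $\tilde W-aW$ are real on $TB-0$. Lemma \ref{fourier} (i) then gives the stated form.

Let $X$ be any spray of $[\nabla]$. Along a geodesic, the point $[Z]$ and the direction of the line $P_{[Z]}$ are constant, so $Z$ changes by a real factor. Hence $XZ=\Upsilon Z$ with $\Upsilon\in\cA_1$ real on $TB-0$. So $\Upsilon$ is a 1-form, and $X-\Upsilon E$ is the unique spray of $[\nabla]$ that annihilates $Z$. This spray also annihilates $h$. Therefore it maps $W$ to an element of $\cA_2$ that is real on $TB-0$. That element is a quadratic form $\frac12\Phi(v,v)$.
\end{proof}

For the converse we need fiberwise holomorphic solutions of (\ref{E1}). The next lemma takes the place of the Radon inversion formula used in \cite{N1}.

\begin{Lem}\label{transport}
Suppose that $XZ=0$ for a lift $Z$. Let $k\in\{0,1\}$ and $f\in\cA_{k+1}$. Assume that $f=X\vp$ on $TB-0$ for a smooth function $\vp$ with $\vp(tv)=t^k\vp(v)$. Then $XU=f$ has a solution $U\in\cA_k$. It is unique up to adding a constant if $k=0$, and a linear form in $Z$ if $k=1$.
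\end{Lem}
\begin{proof}
Through $Z$, functions of degree $k$ on the interior of $\cT$ are sections of $\cO(k)$ over $\CP^2-N$. In a local trivialization $v=(1,\zeta)$, the operators $X$ and $\del_{\bar\zeta}$ commute and annihilate $Z$. They are thus the components of $\bar\del$ in a frame of $T^{0,1}(\CP^2-N)$.

Call a function {\it flat} if it vanishes to infinite order on $\del\cD$. By Borel's lemma, extend $\vp$ to a smooth function $\tilde\vp$ of degree $k$ on $\cT$ with $\del_{\bar\zeta}\tilde\vp$ flat. This condition determines the Taylor series along the boundary, so local extensions can be patched. The function $X\tilde\vp-f$ vanishes on the boundary and has flat $\bar\zeta$-derivative, so it is flat too.

Let $\psi$ be the $\cO(k)$-valued $(0,1)$-form on $\CP^2-N$ with components
$$\psi(X)=X\tilde\vp-f,\qquad \psi(\del_{\bar\zeta})=\del_{\bar\zeta}\tilde\vp .$$
It is $\bar\del$-closed because $\del_{\bar\zeta}f=0$. By Lemma \ref{lift}, each derivative of $\Gq^{-1}$ grows at most like a power of $1/\Imag\zeta$. The same holds for the coframe dual to $X,\del_{\bar\zeta}$ and their conjugates, since the determinant of this frame is a nonzero multiple of $\Imag\zeta$. By flatness, all derivatives of $\psi$ tend to zero at $N$. So $\psi$ extends by zero to a smooth $\bar\del$-closed form on $\CP^2$.

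Since $H^1(\CP^2,\cO(k))=0$, we have $\psi=\bar\del\sigma$ for a smooth section $\sigma$ of $\cO(k)$. Then $U=\tilde\vp-\sigma(Z)$ lies in $\cA_k$ and solves $XU=f$.

A solution of $XU=0$ in $\cA_k$ is a bounded holomorphic section of $\cO(k)$ on $\CP^2-N$. It extends across $N$, which has real codimension two. This gives the uniqueness.
\end{proof}

\begin{Lem}\label{gtoP}
If $(\nabla,\Phi)$ satisfies {\rm(Z)}, then {\rm(\ref{E1})} has a solution $(Z,W)$. All solutions are given by $(\mu^{-1}Z,\,W+\mu^{-1}l(Z))$, with $\mu$ and $l$ as in {\rm(\ref{proj})}. Each of them satisfies {\rm(\ref{E2})} for a unique ruled twistor space.
\end{Lem}
\begin{proof}
Apply Lemma \ref{Ptog} to any ruled twistor space over $N$. We obtain a lift $Z^0$ and a spray $X^0$ of $[\nabla]$ with $X^0Z^0=0$. Write $X=X^0-\Upsilon(v)E$, and take $F,\vp$ as in (\ref{Fphi}). The two sprays agree on functions of degree zero, and
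$$X^0\log(F/|Z^0|)=\Upsilon(v).$$
Lemma \ref{transport}, applied to $X^0$ with $k=0$, gives $U\in\cA_0$ with $XU=\Upsilon(v)$. Then $Z=e^UZ^0$ satisfies $XZ=0$. The same lemma, applied to $X$ and $\vp$ with $k=1$, gives $W$. Its uniqueness statements give all the solutions.

Since $Z$ and $\Imag W$ are constant along geodesics and homogeneous, the line in (\ref{E2}) depends only on $\Gq([v])$. It varies smoothly because $\bP(TB)\to N$ is a submersion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{metricthm}, the first set consists of the classes satisfying (Z). By Lemma \ref{Ptog} and (\ref{gauge}), the data $(\nabla,\Phi)$ corresponding to a given $P$ form exactly one equivalence class. They satisfy (Z) by Proposition \ref{diskprop}. By Lemma \ref{gtoP}, the bundles $P$ corresponding to given data satisfying (Z) form exactly one orbit of (\ref{proj}). So the correspondence is a bijection on equivalence classes. Proposition \ref{diskprop} provides the double fibration.
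\end{proof}

\section{Counterexamples to the conjectures}\label{examples}

In this section $M=S^2\times S^2\subset\R^3\times\R^3$, $C$ is the antidiagonal, and $\Delta$ is the diagonal. For $(a,b)\in M$ put
$$x=\frac{a+b}{|a+b|},\quad p=\frac{a-b}{|a+b|},\qquad
u=\frac{a-b}{|a-b|},\quad \xi=\frac{a+b}{|a-b|}.$$
Then $(x,p)$ identifies $M-C$ with $TS^2$, and $(u,\xi)$ identifies $M-\Delta$ with $TS^2$. On the overlap we write
$$x=e_3,\quad p=e^se_1,\qquad u=e_1,\quad \xi=e^{-s}e_3,$$
with $s\in\R$ and $(e_1,e_2,e_3)\in SO(3)$. Define
$$\tau_1=de_1\cdot e_3,\qquad \tau_2=de_2\cdot e_3,\qquad \tau_3=de_1\cdot e_2 .$$

Let $c(s)$ be a smooth nondecreasing function that vanishes for $s\le0$ and satisfies $e^{-s}c(s)\to0$ as $s\to\infty$. Consider the neutral metric
\begin{equation}\label{gc}
g_c=\tau_1\,ds+\tau_2\tau_3-c(s)\,\tau_1\tau_3 .
\end{equation}
Since $de_1\cdot de_3=-\tau_2\tau_3$, we have
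\begin{equation}\label{twocharts}
-e^sg_c=dp\cdot dx+e^sc\,\tau_1\tau_3,\qquad
-e^{-s}g_c=d\xi\cdot du+e^{-s}c\,\tau_1\tau_3 .
\end{equation}
The first formula extends $[g_c]$ across $\Delta$. For $|p|<1$ it is the Riemannian extension of the round connection with $\Phi=0$.

\begin{Thm}\label{counter}
The structure $[g_c]$ is singular self-dual Zollfrei on $S^2\times S^2$, with singular surface $C\cong S^2$.
\begin{enumerate}
\item If $\int_0^\infty\frac{ds}{1+c}=\infty$, the closure of each $\beta$-surface is a sphere meeting $C$ in two points. Otherwise there are $\beta$-surfaces whose closure is a closed disk with boundary circle in $C$.
\item If $\int_0^\infty\frac{ds}{1+c^2}<\infty$, there is no twistor correspondence between $[g_c]$ and any singular twistor space.
\end{enumerate}
In particular, Conjecture I fails if $c(s)=s^2$ for large $s$. If $c(s)=s$ for large $s$, then the conclusion of Conjecture I holds, but Conjecture II fails.
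\end{Thm}

We first find the $\beta$-surfaces. They are governed by the nowhere zero vector field
$$K=\sin\chi\,\del_\chi-(\cos\chi+c(s)\sin\chi)\,\del_s$$
on the $(\chi,s)$-plane. The lines $\chi\in\pi\Z$ are orbits. In the strip $0<\chi<\pi$, the orbits are the graphs of the maximal solutions of
\begin{equation}\label{ode}
s'(\chi)=-\cot\chi-c(s),\qquad \chi_-<\chi<\chi_+ .
\end{equation}

\begin{Lem}\label{flow}
{\rm(i)} Each solution of {\rm(\ref{ode})} tends to $+\infty$ at both ends, and $\chi_+=\pi$. We have $\chi_-=0$ for all solutions if and only if $\int_0^\infty ds/(1+c)=\infty$.

{\rm(ii)} There is a smooth function $w(\chi,s)$ without critical points such that
$$Kw=0,\qquad w(\chi+\pi,s)=-w(\chi,s),\qquad w=e^s\sin\chi\quad\text{for } s<0.$$
Its positive values label the orbits in the strip bijectively. The function $w_\chi$ has nonzero derivative along these orbits, and $w_\chi(0,s)=e^s$.
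\end{Lem}
\begin{proof}
At a critical point of a solution, $s''=1/\sin^2\chi>0$. So there is at most one critical point, and $s$ is monotone near each end. Suppose that $s$ is bounded above near an end. Then $(s+\log\sin\chi)'=-c(s)$ is bounded, so $s+\log\sin\chi$ has a finite limit. By maximality the end is $0$ or $\pi$, and then $s\to+\infty$, a contradiction. Since $s'\le-\cot\chi$, we have $\chi_+=\pi$.

Near the left end, $|d\chi/ds|=1/(\cot\chi+c(s))$. If $\chi_->0$, then $\cot\chi$ is bounded there, so $\int^\infty ds/(1+c)<\infty$. Conversely, if this integral is finite, choose $s_0$ with $\int_{s_0}^\infty ds/c<\pi/2$. The solution with $s(\pi/2)=s_0$ then has $\chi_->0$. This proves (i).

Each orbit in the strip crosses the curve $\cot\chi=-c(s)$ once, transversally, at its minimum. Put $w=\exp(\min s)$ on the orbit. Put $w=0$ on $\chi\in\pi\Z$, and extend by the sign rule. Then $w$ is a submersion in the strip and equals $e^s\sin\chi$ for $s<0$. The flow of $K$ carries a neighborhood of any point with $\chi\in\pi\Z$ into $\{s<0\}$, so $w$ is a smooth submersion everywhere.

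Differentiate $Kw=0$ in $\chi$. In the strip this gives $K(w_\chi)=-w_s/\sin\chi$, which is nonzero because $dw\ne0$. On $\chi=0$ it gives $w_{\chi s}=w_\chi$, so $w_\chi=e^s$ there.
\end{proof}

\begin{Prop}
The structure $[g_c]$ is singular self-dual Zollfrei, and assertion {\rm(1)} of Theorem \ref{counter} holds.
\end{Prop}
\begin{proof}
The forms $\tau_1,\tau_3$ are the components of $du$ in an orthonormal frame. With $r=e^{-s}$, we have $d\xi\cdot du=d\xi_i\,du^i+O(r)$ in cotangent coordinates. So (\ref{twocharts}) gives Definition \ref{sing} (1), with $\rho=0$ and
\begin{equation}\label{error}
\varepsilon=O\big(r+r\,c(\log(1/r))\big).
\end{equation}

Let $\cF\to M-C$ be the bundle of unit vectors $z\perp x$. Off $\Delta$, write $z=\cos\chi\,e_1+\sin\chi\,e_2$. With $z'=x\times z$ we have
$$dz=(d\chi+\tau_3)\,z'+(\cos\chi\,\tau_1+\sin\chi\,\tau_2)\,e_3 .$$
Near $\Delta$, the function $w$ equals $z\cdot(x\times p)$. So $\Pi=(z,w):\cF\to S^2\times\R$ is a smooth submersion. Its level sets project to closed submanifolds of $M-C$, with tangent planes
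\begin{equation}\label{planes}
\cos\chi\,\tau_1+\sin\chi\,\tau_2=0,\qquad
\sin\chi\,ds=(\cos\chi+c\sin\chi)\,\tau_3 .
\end{equation}
On such a plane $(\tau_1,\tau_2)=\mu\,(\sin\chi,-\cos\chi)$ for a 1-form $\mu$. Hence
$$g_c=\mu\,\big(\sin\chi\,ds-(\cos\chi+c\sin\chi)\tau_3\big)=0 .$$
As $\chi$ runs over $\R/\pi\Z$, these planes fill one family of null planes, which we take to be the $\beta$-planes. Thus $[g_c]$ is self-dual.

The values $(z,w)$ and $(-z,-w)$ give the same surface $S$, so assume $w\ge0$. For $w>0$, $S$ is the product of an orbit of (\ref{ode}) and the circle of unit vectors $z'\perp z$. For $w=0$, we have $S=\{x\perp z,\ p=tz\}$, and $w_\chi=t$ on $S$. By Lemma \ref{flow}, in both cases $d\Pi(\del_\chi)=(z',w_\chi)$ identifies $S$ with $S^1\times I$. At the ends of $I$, $s\to\infty$ and $\chi$ converges. By Lemma \ref{dev}, $z'$ converges at each end of a non-closed null geodesic. Therefore
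$$u=\cos\chi\,z-\sin\chi\,z'$$
converges, and the geodesic tends to a point of $C$. This proves Definition \ref{sing} (2).

The same formula describes $\overline S-S$. For $w=0$ it is $\{\pm z\}$. For $w>0$ it consists of $-z$ and the set $\{u\in C:u\cdot z=\cos\chi_-\}$. So $\overline S$ is a sphere if $\chi_-=0$, and a closed disk if $\chi_->0$. Now apply Lemma \ref{flow} (i).
\end{proof}

We recall the complex structure of the twistor bundle (\cite{LM07}; see also Section 3 of \cite{N2}). The complex $\beta$-planes form a $\CP^1$-bundle over $M-C$. The real ones divide it into two closed disk bundles; let $\cZ$ be either of them. The interior of $\cZ$ is a complex manifold. Its $(0,1)$-vectors are spanned by $\del_{\bar\zeta}$ and two vector fields $\mathfrak m_1,\mathfrak m_2$, where $\zeta$ is a fiber coordinate. These fields are holomorphic in $\zeta$ and project onto the corresponding complex $\beta$-plane. For real $\zeta$ they are tangent to the lifted $\beta$-surfaces.

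This has the following consequence.
\begin{enumerate}
\item[$(*)$] A smooth map $\cZ\to\CP^n$ that is holomorphic on the fibers and constant on the lifted $\beta$-surfaces is holomorphic in the interior.
\end{enumerate}
Indeed, the $(1,0)$-part of its derivative along $\mathfrak m_j$ is holomorphic in $\zeta$ and vanishes for real $\zeta$.

\begin{Lem}\label{ident}
In any twistor correspondence for $[g_c]$, the part of $\hat\cZ$ over $M-C$ can be identified with one of the two bundles $\cZ$, in such a way that $\Psi$ is holomorphic in the interior.
\end{Lem}
\begin{proof}
Let $\zeta\in\hat\cZ_m$ with $m\notin C$. The differential of $\Psi$ maps $T_mM$ to the normal space of the disk $\Psi(\hat\cZ_m)$ at $\Psi(\zeta)$. This map is a real isomorphism at interior points, and its image is a totally real plane at boundary points. So its complex linear extension is always surjective. The kernel $\Sigma_\zeta$ is a complex 2-plane depending holomorphically on $\zeta$.

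At a boundary point, $\Sigma_\zeta$ is the complexified tangent plane of the $\beta$-surface corresponding to $\Psi(\zeta)$. By analytic continuation every $\Sigma_\zeta$ is a complex $\beta$-plane. Distinct boundary points give distinct planes, by condition (4). At interior points $\Sigma_\zeta$ contains no nonzero real vector. Hence $\zeta\mapsto\Sigma_\zeta$ maps $\hat\cZ_m$ biholomorphically onto a hemisphere, and it depends smoothly on $m$. Now apply $(*)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter} {\rm(2)}]
Suppose that a twistor correspondence exists, and apply Lemma \ref{ident}. The complex $\beta$-planes at $(x,p)$ are parametrized by the points $[z]\in\CP^2$ with $z\cdot x=0$. For $z=z_1e_1+z_2e_2$, the plane is given by (\ref{planes}) with $(z_1,z_2)$ in place of $(\cos\chi,\sin\chi)$. By $(*)$, the map $\varpi=[z]:\cZ\to\CP^2$ is holomorphic in the interior. So is
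$$\Psi_0=[z:z\cdot(x\times p)]\qquad\text{over }\{|p|<1\}.$$
On the chosen half $\cZ$, a non-real $[z]$ determines $x$, and the last coordinate of $\Psi_0$ then determines $p$. So $\Psi_0$ maps the interior over $\{|p|<1\}$ biholomorphically onto a connected open set $\Omega\subset\CP^3$. This set contains the conic $Q=\{[z:0]:z\cdot z=0\}$.

We claim that $\Psi\circ\Psi_0^{-1}$ is projective linear. A meromorphic function on a connected neighborhood of a compact curve in $\CP^n$ is rational (\cite{Ba}, \cite{HM}). So our map is given by four forms of some degree $d\ge1$ without common factor. It is an injective holomorphic map on $\Omega$. Hence the forms have no common zero over $\Omega$, and their Jacobian determinant does not vanish there. This determinant has degree $4(d-1)$, and every surface in $\CP^3$ meets $Q$. Therefore $d=1$.

We may thus assume $\Psi=\Psi_0$ over $\{|p|<1\}$. Let $\Lambda_{[z]}$ be the line joining $[z:0]$ to $y_1=[0:0:0:1]$. By analytic continuation and continuity,
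\begin{equation}\label{incid}
\Psi(\zeta)\in\Lambda_{\varpi(\zeta)}\qquad\text{for all }\zeta\in\cZ .
\end{equation}

Next we locate the disks over $C$. Let $u\in C$, and let $e\perp u$ be a unit vector. The points $(u,\xi)=(u,re)$ have $x=e$, so by (\ref{incid}) their disks lie in the plane $\{[z:w]:z\cdot e=0\}$. Letting $r\to0$ and varying $e$, we obtain $\Psi(\hat\cZ_u)\subset\Lambda_{[u]}$.

Fix $[z]$ with $z\cdot z=0$, and let $A=\varpi^{-1}([z])$. This is a complex curve in the interior of $\cZ$, and it projects diffeomorphically onto one tangent plane $T_xS^2$. Since $[z]$ is not real, no disk over $C$ meets $\Lambda_{[z]}-\{y_1\}$. As $\Psi$ is onto, (\ref{incid}) gives
$$\Lambda_{[z]}-\{y_1\}\subset\Psi(A)\subset\Lambda_{[z]}.$$
Since $\Psi|_A$ is injective and holomorphic, $A$ contains a biholomorphic copy of $\C$.

On the other hand, let $\phi$ be the polar angle of $p\in T_xS^2$. On $A$ we have $\tau_1=\tau_2=0$, $\tau_3=d\phi$ and $[z_1:z_2]=[1:\pm i]$. By (\ref{planes}), the $(0,1)$-vectors of $A$ satisfy $\pm i\,ds=(1\pm ic)\,d\phi$. Hence
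$$f=\exp\Big(\int_0^s\frac{1\mp ic(t)}{1+c(t)^2}\,dt\pm i\phi\Big)$$
is holomorphic on $A$; near $p=0$ it is the linear function $e^{s\pm i\phi}$. This function is injective, and it is bounded because $\int_0^\infty ds/(1+c^2)<\infty$. This contradicts Liouville's theorem.
\end{proof}

\Remark By (\ref{error}), the error terms of the two counterexamples are $O(r\log^2r)$ and $O(r|\log r|)$. Both conformal structures are H\"older continuous on $S^2\times S^2$ with every exponent less than one. The structures of Theorem \ref{main} have error $O(r)$.

\section{Appendix : Radon transform}

We specialize Theorem \ref{main} to the round sphere $B\subset\R^3$ with its Levi-Civita connection. For $v\in T_tB$ we may take $Z(v)=v\times t$, and $N=\RP^2$. The corresponding twistor spaces are
$$P_h=\{[z:\lambda+ih(z)]:z\in\R^3-\{0\},\ \lambda\in\R\},$$
where $h$ is any smooth real function on $\R^3-\{0\}$ with $h(\lambda z)=\lambda h(z)$ for $\lambda\ne0$.

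On the hemispheres $D_\pm$ use the coordinates $t=\pm(x_1,x_2,1)/\sqrt{1+|x|^2}$. The change (\ref{gauge}) with $a=1+|x|^2$ and $b=0$ turns $Z$ into $(v_2,-v_1,x_2v_1-x_1v_2)$, and turns the connection into the flat one. Write $h(\sigma,\mu)=h(\sin\sigma,-\cos\sigma,\mu)$. The dual Radon transform is
$$\psi^\vee(x)=\frac1{2\pi}\int_0^{2\pi}\psi(\sigma,\,x_2\cos\sigma-x_1\sin\sigma)\,d\sigma .$$

\begin{Prop}
{\rm(i)} Over $D_\pm$, the metric corresponding to $P_h$ is equivalent to the Petean metric with function $\pm f$, where $f=-2(\del_\mu h)^\vee$.

{\rm(ii)} The metric patched from the Petean metrics of any two rapidly decreasing functions $f_\pm$ is singular self-dual Zollfrei on $M$ if and only if $f_-=-f_+$.
\end{Prop}
\begin{proof}
For $v=(\cos\sigma,\sin\sigma)$, expand $h(Z(v))=\sum h_n(x)e^{in\sigma}$. The flat spray is $X=e^{i\sigma}\del+e^{-i\sigma}\bar\del$, where $\del=\frac12(\del_1-i\del_2)$, and it annihilates $h(Z(v))$. On $D_+$ we take $W=2i\sum_{n>0}h_ne^{in\sigma}$. Then
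$$XW=2i\,\bar\del h_1=-(\del_\mu h)^\vee=f/2 .$$
On $D_-$ the coordinates are negatively oriented, so we sum over $n<0$. This gives $XW=2i\,\del h_{-1}=-f/2$, and (i) follows.

The patched metric in (ii) is the extension of the round connection with $\Phi=f_\pm|dx|^2/(1+|x|^2)$, which extends smoothly by zero across the equator. The integrand $\Phi(v,v)/|Z(v)|$ is homogeneous of degree one and is unchanged by the rescaling above. So (Z) says that $f_++f_-$ has zero integral over every line. The Radon transform is injective on rapidly decreasing functions, so (ii) follows from Theorem \ref{metricthm}.
\end{proof}

\Remark Nakata's function is $ih$, so (i) is his formula when $h$ is independent of $\sigma$. Thus Theorem \ref{main} contains both the metrics and the twistor spaces of his Theorem 5.1. The two classes of rapidly decreasing functions in that theorem do not match exactly, since the Hilbert transform of the Radon transform of $f$ decays only like $1/\mu$ when $\int f\ne0$. In Theorem \ref{main} the decay conditions are replaced by smoothness of $\Phi$ on $S^2$ and of $h$ on $\R^3-\{0\}$.

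\end{document}
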